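\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,stmaryrd,tikz-cd,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\tW}{\widetilde{\mathsf{W}}}
\newcommand{\Cof}{\mathsf{C}}
\newcommand{\Fib}{\mathsf{F}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\Kmax}{K_{max}}
\newcommand{\Fl}{\mathrm{Flat}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
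\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\title[Model structures on locally presentable categories]{Characterizing model structures on locally presentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N40; 18C35; 55U35}

\begin{document}

\begin{abstract}
Let $\W$ be an accessible class of weak equivalences in a locally presentable category, closed under transfinite composition. We give a necessary and sufficient condition, first-order in $\W$, for $\W$ to be part of a model structure. We describe all combinatorial model structures with these weak equivalences, and show that any two model structures with these weak equivalences are connected by identity Quillen equivalences. The closure hypothesis is needed for each of these results. In particular, we construct two combinatorial model structures with the same weak equivalences that no zigzag of identity Quillen equivalences connects, which answers a question of Droz and Zakharevich.
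\end{abstract}

\maketitle

\section{Introduction}

Most homotopy theories are first met as a category $\cC$ with a class $\W$ of weak equivalences. A model structure makes it possible to compute with such a pair, but its cofibrations and fibrations must be supplied by hand. The usual recognition theorems test a proposed set of generating cofibrations. They do not say where to find one, and if the test fails, they leave open whether another proposal would have passed.

On a finite lattice nothing needs to be guessed. Let $\Kmax$ consist of the morphisms whose pushouts all lie in $\W$, and $T_{max}$ of those whose pullbacks all do. Mazur, Osorno, Roitzheim, Santhanam, Van Niel, and Zapata Castro show that a wide decomposable subcategory $\W$ is the class of weak equivalences of a model structure exactly when $\W=T_{max}\circ\Kmax$. They also show that these model structures form an interval in the lattice of weak factorization systems \cite[Theorems 5.8 and 4.20]{MORSVZ}.

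Much less is known for general categories. Droz and Zakharevich prove that no first-order condition on $(\cC,\W)$ detects the existence of a model structure \cite{DZ}. When one exists it need not be unique: Beke finds infinitely many on simplicial sets with the usual weak equivalences \cite{BekeFib}. Droz and Zakharevich ask whether two Quillen equivalent model structures extending the same pair are always connected by Quillen equivalences whose underlying functors are the identity \cite[Question 5.3(2)]{DZ}. They prove this for a class of posets, and it also holds for the category of sets \cite[Theorem 5.2]{AB}.

To understand model structures beyond lattices, we therefore need to address two questions.
\begin{itemize}
\item When can we tell from $\W$ alone whether it is the class of weak equivalences of a model structure?
\item If it is, what are these model structures, and are they all connected by identity Quillen equivalences?
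\end{itemize}

We work in a locally presentable category, with a wide subcategory $\W$ that is closed under retracts and satisfies two-out-of-three. We call $\W$ \emph{tame} if it is accessible and closed under transfinite composition. This covers finite lattices, and also the standard weak equivalences of simplicial sets, simplicial presheaves, small categories, chain complexes, and differential graded algebras. We call a morphism \emph{flat} if every lifting problem against a weak equivalence $X\to Y$ can be solved after extending $X$, over $Y$, by a morphism in $\Kmax$; see Definition~\ref{def:flat}. Flatness depends only on $\cC$ and $\W$.

\begin{theorem*}[Theorem~\ref{thm:existence}]
A tame class $\W$ is the class of weak equivalences of a model structure if and only if every morphism factors as a flat morphism followed by a morphism in $\W$. In that case the model structure can be chosen to be combinatorial.
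\end{theorem*}

Thus, among tame classes, extending to a model structure is expressed by a single first-order sentence. Flat morphisms also control the choice of model structure.

\begin{theorem*}[Theorem~\ref{thm:classification}]
Let $\W$ be tame. A cofibrantly generated weak factorization system $(L,R)$ consists of the cofibrations and acyclic fibrations of a model structure with weak equivalences $\W$ if and only if every morphism in $L$ is flat and $R\subseteq\W$. Any two model structures with weak equivalences $\W$, cofibrantly generated or not, are connected by a zigzag of four identity Quillen equivalences.
\end{theorem*}

The weak equivalences of a combinatorial model category are always accessible, so one might hope to drop the other half of tameness. Both theorems then fail, and the question of Droz and Zakharevich has a negative answer.

\begin{theorem*}[Corollary~\ref{cor:DZ}]
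There is a locally presentable category with two Quillen equivalent combinatorial model structures that have the same weak equivalences but are not connected by any zigzag of identity Quillen equivalences.
\end{theorem*}

Here the intermediate model structures are arbitrary. They need not be cofibrantly generated, and they are not required to have the given weak equivalences. More generally, the poset of model structures with weak equivalences $\W$ is empty or weakly contractible if $\W$ is tame, while for accessible $\W$ it can have any finite complex as a retract (Theorem~\ref{thm:retract}).

We construct model structures by means of Smith's theorem \cite[Theorem 1.7]{Beke}. Our definition of flatness is suggested by a step in its proof, in which squares from generating cofibrations to weak equivalences are factored through acyclic cofibrations. The closest earlier existence results are those of Lurie for left proper model categories \cite[Section A.2.6]{HTT} and of Barnea and Schlank for ind-categories \cite{BS}. Both start from a chosen class of cofibrations. What we add is a canonical class that contains every possible choice, which turns a sufficient condition into a necessary one. Joins of model structures with the same weak equivalences are discussed in \cite[Remark 4.14]{MORSVZ}, following \cite[Proposition 4.4.11]{Balchin}; see Example~\ref{ex:omega} for their limitations. The categories in our counterexample are built by bigluing in the sense of Shulman \cite{Shulman}.

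\subsection{Organization}
Section~\ref{sec:flat} introduces flat morphisms and proves their closure properties. Section~\ref{sec:model} collects what we need about model structures and accessible classes. The two theorems on tame classes are proved in Section~\ref{sec:main}, and the counterexamples are constructed in Section~\ref{sec:counter}. In Section~\ref{sec:examples} we work out our results for finite lattices, simplicial sets, and chain complexes.

\section{Cotransfer Systems and Flat Morphisms}\label{sec:flat}

In this section we attach a class of flat morphisms to any class of equivalences, and show that it contains every reasonable candidate for the cofibrations. Throughout, $\cC$ is a locally small category with all small limits and colimits. We keep the terminology used for lattices in \cite{MORSVZ}.

\begin{definition}
A \emph{cotransfer system} on $\cC$ is a wide subcategory that is closed under pushouts along arbitrary morphisms. A \emph{class of equivalences} is a wide subcategory $\W$ that is closed under retracts and satisfies two-out-of-three.
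\end{definition}

Fix a class of equivalences $\W$, and let $\Kmax$ be the class of morphisms all of whose pushouts lie in $\W$. These are the couniversal weak equivalences of \cite{BB}.

\begin{lemma}\label{lem:K}
The class $\Kmax$ is the largest cotransfer system contained in $\W$, and it is closed under retracts. If $\W$ is closed under transfinite composition, then so is $\Kmax$.
\end{lemma}

\begin{proof}
A pushout of a pushout of $f$ is a pushout of $f$. A pushout of a finite or transfinite composite is a composite of pushouts of its factors. If $f$ is a retract of $g$, then each pushout of $f$ is a retract of a pushout of $g$. The closure properties follow, and maximality holds by definition.
\end{proof}

A cofibration does not lift against an arbitrary weak equivalence, but it does once the source of the weak equivalence has been extended by an acyclic cofibration. Replacing acyclic cofibrations by $\Kmax$ gives a condition that makes sense without a model structure.

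\begin{definition}\label{def:flat}
A morphism $i\colon A\to B$ is \emph{flat} if for every commutative square $wa=bi$ with $w\colon X\to Y$ in $\W$, there are a factorization $w=w'k$ with $k\in\Kmax$ and a morphism $d$ making the following diagram commute.
\[
\begin{tikzcd}
A \arrow[r,"a"] \arrow[d,"i"'] & X \arrow[d,dashed,"k"] \arrow[dr,"w"] & \\
B \arrow[r,dashed,"d"] \arrow[rr,bend right,"b"'] & X' \arrow[r,dashed,"w'"] & Y
\end{tikzcd}
\]
We call $(k,w',d)$ a \emph{solution} of the square, and write $\Fl(\W)$ for the class of flat morphisms.
\end{definition}

Note that $w'\in\W$ by two-out-of-three.

\begin{proposition}\label{prop:flat}
Let $\W$ be a class of equivalences.
\begin{enumerate}
\item $\Fl(\W)$ is a cotransfer system and is closed under retracts.
\item $\Fl(\W)\cap\W=\Kmax$.
\item If $\W$ is closed under transfinite composition, then so is $\Fl(\W)$.
\end{enumerate}
\end{proposition}

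\begin{proof}
We start with (2). If $i\in\Kmax$, then any square is solved by $X'=X\sqcup_AB$. Conversely, if $i$ is flat and lies in $\W$, solve the identity square from $i$ to itself. This gives $i=w'k$, $di=k$, and $w'd=\id$. Hence $i$ is a retract of $k$ and lies in $\Kmax$.

For (1), identities are flat by (2). Let $i'\colon A'\to A'\sqcup_AB$ be a pushout of a flat morphism $i$, and let $(a',b')$ be a square from $i'$ to $w$. If $(k,w',d)$ solves the composite square from $i$ to $w$, then $(k,w',(ka',d))$ solves the given one. If instead $i'$ is a retract of $i$, solve the composite square $i\to i'\to w$ and restrict the solution along $i'\to i$.

We treat finite composites and (3) together. Let $A_0\to A_1\to\cdots\to A_\gamma$ be a continuous sequence in which each $A_\beta\to A_{\beta+1}$ is flat, and consider a square from $A_0\to A_\gamma$ to $w\colon X_0\to Y$. We construct a continuous sequence $(X_\beta)$ over $Y$, with each $X_\beta\to X_{\beta+1}$ in $\Kmax$, together with compatible morphisms $A_\beta\to X_\beta$ over $Y$. At limit stages we take colimits. Suppose that $X_\beta$ has been constructed. By Lemma~\ref{lem:K}, $X_0\to X_\beta$ lies in $\Kmax$, so $X_\beta\to Y$ lies in $\W$. Solving the square from $A_\beta\to A_{\beta+1}$ to $X_\beta\to Y$ gives $X_{\beta+1}$. In the end, $A_\gamma\to X_\gamma$ solves the original square.
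\end{proof}

The next definition records those properties of the cofibrations in a model category that involve neither lifting nor infinite colimits.

\begin{definition}
A cotransfer system $L$ is \emph{resolving} for $\W$ if $L\cap\W$ is a cotransfer system and every morphism factors as a morphism in $L$ followed by a morphism in $\W$.
\end{definition}

\begin{proposition}\label{prop:resolving}
Every resolving cotransfer system is contained in $\Fl(\W)$. In particular, the cofibrations of any model structure with weak equivalences $\W$ are flat.
\end{proposition}

\begin{proof}
Let $L$ be resolving, and consider a square from $i\colon A\to B$ in $L$ to $w\colon X\to Y$ in $\W$. Factor $X\sqcup_AB\to Y$ as a morphism $X\sqcup_AB\to X'$ in $L$ followed by $w'\in\W$. The composite $k\colon X\to X'$ lies in $L$, and it lies in $\W$ by two-out-of-three. Since $L\cap\W\subseteq\Kmax$, this is a solution.
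\end{proof}

\section{Model Structures and Accessible Classes}\label{sec:model}

We now recall the background on model structures and prove two lemmas for later use. Our references are \cite{Hovey} for model categories and \cite{AR} for locally presentable categories.

We write $S^\boxslash$ and ${}^\boxslash S$ for the morphisms with the right and the left lifting property against a class $S$. If $I$ is a set of morphisms in a locally presentable category and $\cof(I)={}^\boxslash(I^\boxslash)$, then $(\cof(I),I^\boxslash)$ is a weak factorization system, said to be \emph{cofibrantly generated}. The class $\cof(I)$ consists of the retracts of \emph{relative $I$-cell complexes}, that is, of transfinite composites of pushouts of members of $I$.

A \emph{model structure} consists of a class of equivalences $\W$ and classes $\Cof$ and $\Fib$ such that $(\AC,\Fib)$ and $(\Cof,\AF)$ are weak factorization systems, where $\AC=\Cof\cap\W$ and $\AF=\Fib\cap\W$. It is \emph{combinatorial} if $\cC$ is locally presentable and both $\Fib$ and $\AF$ have the form $S^\boxslash$ for a set $S$.

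\begin{remark}\label{rem:small}
Classes of the form $S^\boxslash$, with $S$ a set, are closed under set-indexed intersections and under preimages along right adjoints. The isomorphisms of a locally presentable category form such a class: use the morphisms $\emptyset\to A$ and $A\sqcup A\to A$ for $A$ in a strong generator.
\end{remark}

\begin{notation}
We write $\Mod(\W)$ for the collection of all model structures with weak equivalences $\W$, ordered by inclusion of cofibrations. For $N,N'\in\Mod(\W)$, the identity is a left Quillen functor from $N$ to $N'$ if and only if $N\leq N'$, and it is then a Quillen equivalence.
\end{notation}

\begin{definition}\label{def:tame}
A class of equivalences $\W$ is \emph{accessible} if there is a regular cardinal $\lambda$ such that
\begin{itemize}
\item $\cC$ is locally $\lambda$-presentable,
\item $\W$ is closed under $\lambda$-filtered colimits in the arrow category, and
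\item each member of $\W$ is a $\lambda$-filtered colimit of members of $\W$ between $\lambda$-presentable objects.
\end{itemize}
It is \emph{tame} if it is also closed under transfinite composition.
\end{definition}

By \cite[Theorem 2.19]{AR}, accessibility means that $\W$ is an accessible and accessibly embedded subcategory of the arrow category of a locally presentable category. It holds for the class of morphisms inverted by an accessible functor \cite[Remark 2.50]{AR}, and for the weak equivalences of any combinatorial model structure \cite[Section A.2.6]{HTT}. An accessible class that is closed under all filtered colimits is tame.

\begin{theorem}[{Smith; \cite[Theorem 1.7 and Proposition 1.15]{Beke}}]\label{thm:smith}
Let $\W$ be an accessible class of equivalences and $I$ a set of morphisms. Suppose that $I^\boxslash\subseteq\W$ and that $\cof(I)\cap\W$ is closed under pushouts and transfinite composition. Then there is a combinatorial model structure with weak equivalences $\W$ and cofibrations $\cof(I)$.
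\end{theorem}

The first of our two lemmas produces sets $I$ with $I^\boxslash\subseteq\W$, by a standard cofinality argument.

\begin{lemma}\label{lem:set}
Let $\W$ be accessible, with $\lambda$ as in Definition~\ref{def:tame}. Let $L$ be a class of morphisms such that every morphism between $\lambda$-presentable objects factors as a morphism in $L$ followed by a morphism in $\W$. Then $L$ contains a set $I$ with $I^\boxslash\subseteq\W$.
\end{lemma}

\begin{proof}
For one morphism $f$ between $\lambda$-presentable objects in each isomorphism class, choose a factorization $f=w_fi_f$ with $i_f\in L$ and $w_f\in\W$. Let $I$ be the set of all $i_f$, and let $p\in I^\boxslash$.

In the arrow category, $p$ is the colimit of the $\lambda$-filtered diagram $\mathcal D$ of all squares $(a,b)\colon f\to p$ with $f$ as above. Given such a square, choose $d$ with $di_f=a$ and $pd=bw_f$. The square then factors as
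\[
f\xrightarrow{(i_f,\id)}w_f\xrightarrow{(d,b)}p.
\]
Since $f$ is $\lambda$-presentable, the first of these maps factors through a member of $\W$ between $\lambda$-presentable objects. Thus every object of $\mathcal D$ maps to an object of the full subcategory $\mathcal D'$ on those squares with $f\in\W$. It follows that $\mathcal D'$ is $\lambda$-filtered and cofinal in $\mathcal D$, so $p\in\W$.
\end{proof}

The second lemma needs no presentability. Its proof is the argument used by Jardine for intermediate model structures \cite{Jardine}.

\begin{lemma}\label{lem:below}
Let $N\in\Mod(\W)$, and let $(L,R)$ be a weak factorization system such that $L$ consists of cofibrations of $N$ and $R\subseteq\W$. Then $L$ is the class of cofibrations of a member of $\Mod(\W)$.
\end{lemma}

\begin{proof}
Put $\Fib=(L\cap\W)^\boxslash$. This class contains $R$ and the fibrations of $N$. Factor a given morphism as $pi$, with $i$ an acyclic cofibration and $p$ a fibration of $N$, and then factor $i=rj$ with $j\in L$ and $r\in R$. Then $j\in L\cap\W$ and $pr\in\Fib$, so $(L\cap\W,\Fib)$ is a weak factorization system. If $f\in\Fib\cap\W$, factor $f=rj$ with $j\in L$ and $r\in R$. Then $j\in L\cap\W$ lifts against $f$, so $f$ is a retract of $r$. Hence $\Fib\cap\W=R$.
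\end{proof}

\section{From Flat Morphisms to Model Structures}\label{sec:main}

In this section we answer both questions of the introduction for tame classes. The point is that flat morphisms automatically satisfy the closure hypothesis of Smith's theorem.

\begin{proposition}\label{prop:generate}
Let $\W$ be tame, and let $I$ be a set of flat morphisms with $I^\boxslash\subseteq\W$. Then there is a combinatorial model structure with weak equivalences $\W$ and cofibrations $\cof(I)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flat}, we have $\cof(I)\subseteq\Fl(\W)$, and therefore
\[
\cof(I)\cap\W=\cof(I)\cap\Kmax.
\]
This class is closed under pushouts and transfinite composition by Lemma~\ref{lem:K}, so Theorem~\ref{thm:smith} applies.
\end{proof}

We call this the model structure \emph{generated by} $I$.

\begin{theorem}\label{thm:existence}
Let $\W$ be a tame class of equivalences, with $\lambda$ as in Definition~\ref{def:tame}. The following are equivalent:
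\begin{enumerate}
\item there is a combinatorial model structure with weak equivalences $\W$,
\item there is a model structure with weak equivalences $\W$,
\item there is a resolving cotransfer system for $\W$,
\item every morphism factors as a flat morphism followed by a morphism in $\W$, and
\item every morphism between $\lambda$-presentable objects has such a factorization.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (4) implies (5). The cofibrations of a model structure are resolving, so (2) implies (3). Proposition~\ref{prop:resolving} shows that (3) implies (4). Finally, (5) implies (1) by Lemma~\ref{lem:set} and Proposition~\ref{prop:generate}.
\end{proof}

\begin{remark}
Being a pushout square is a first-order property in the language of categories. Hence membership in $\Kmax$, flatness, and condition (4) are first-order in the language of categories with a predicate for $\W$. By \cite{DZ}, no such condition characterizes (2) for all finitely bicomplete categories.
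\end{remark}

We next describe the model structures themselves. Part (3) below extends the equality $\AC_{max}=\Kmax$ of \cite[Proposition 4.23]{MORSVZ}.

\begin{theorem}\label{thm:classification}
Let $\W$ be a tame class of equivalences.
\begin{enumerate}
\item A cofibrantly generated weak factorization system $(L,R)$ is the pair $(\Cof,\AF)$ of a member of $\Mod(\W)$ if and only if
\[
L\subseteq\Fl(\W)\quad\text{and}\quad R\subseteq\W.
\]
\item If some member of $\Mod(\W)$ has $\Fl(\W)$ as its cofibrations, then (1) holds for all weak factorization systems.
\item If $\Mod(\W)$ is nonempty, then $\Fl(\W)$ is the union of the classes of cofibrations of its members, and $\Kmax$ is the union of their classes of acyclic cofibrations.
\item Every nonempty set of combinatorial members of $\Mod(\W)$ has a least upper bound, which is combinatorial.
\item For every nonempty set $S$ of members of $\Mod(\W)$, there are an order-preserving map $S\to\Mod(\W)$, $N\mapsto N^\circ$, and a member $N^\top$ such that
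\[
N\geq N^\circ\leq N^\top\quad\text{for all }N\in S.
\]
\end{enumerate}
In particular, $\Mod(\W)$ is empty or weakly contractible, and any two of its members are connected by a zigzag of four identity Quillen equivalences.
\end{theorem}

\begin{proof}
The conditions in (1) are necessary for any weak factorization system, by Proposition~\ref{prop:resolving}. They are sufficient by Proposition~\ref{prop:generate} in the situation of (1), and by Lemma~\ref{lem:below} in the situation of (2).

For (3), Theorem~\ref{thm:existence} provides a set $I$ of flat morphisms with $I^\boxslash\subseteq\W$. Any flat morphism $i$ is a cofibration in the model structure generated by $I\cup\{i\}$. The statement about $\Kmax$ then follows from Proposition~\ref{prop:flat}(2). For (4), take the model structure generated by the union of the sets of generating cofibrations.

For (5), use Lemma~\ref{lem:set} to choose for each $N\in S$ a set $I_N$ of cofibrations of $N$ with $I_N^\boxslash\subseteq\W$. These morphisms are flat. Let $N^\circ$ be generated by the union of the sets $I_{N'}$ with $N'\in S$ and $N'\leq N$, and let $N^\top$ be generated by the union of all the $I_N$. These have the required properties.

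Comparable maps of posets are homotopic, so (5) shows that the inclusion of every nonempty small subposet of $\Mod(\W)$ is null-homotopic. For $S=\{N_1,N_2\}$ it gives the zigzag $N_1\geq N_1^\circ\leq N^\top\geq N_2^\circ\leq N_2$.
\end{proof}

\section{Model Structures Not Connected by the Identity}\label{sec:counter}

The goal of this section is to show that closure under transfinite composition cannot be omitted from the results of Section~\ref{sec:main}. Upper bounds already fail to exist on a countable lattice.

\begin{example}\label{ex:omega}
Consider the complete lattice $\{0<1<\cdots<\omega\}$, and let $\W$ consist of $\id_\omega$ and all arrows between finite ordinals. There is a model structure whose nonidentity fibrations are the arrows with even source, and whose nonidentity cofibrations are the arrows $2n+1\to2n+2$ and $n\to\omega$. Exchanging even and odd gives a second one. In a common upper bound, every arrow $n\to n+1$ would be an acyclic cofibration, and so would $0\to\omega$, which is not in $\W$. Thus the statement on intersecting acyclic fibrations recalled in \cite[Remark 4.14]{MORSVZ} requires a hypothesis.
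\end{example}

These two model structures are still connected, since both lie above the one in which every arrow is a fibration. To obtain a disconnected example, we will force every model structure to contain acyclic cofibrations of at least one of several incompatible kinds. We then show how to keep the weak equivalences from changing along a zigzag.

\subsection{Colored graphs}
Fix a finite nonempty set $\Gamma$ of \emph{colors}. Let $\Sigma$ be a possibly empty collection of nonempty subsets of $\Gamma$ that is closed under passing to nonempty subsets. We order $\Sigma$ by inclusion.

A \emph{graph} $x$ consists of a set of vertices and, for each color, a set of edges with source and target maps $s$ and $t$, together with a chosen \emph{degenerate} loop of each color at each vertex. Morphisms preserve all of this structure, so graphs form a presheaf category $\cG$. The set of connected components defines a functor $\pi_0\colon\cG\to\Set$. It is left adjoint to the discrete graph functor, and hence preserves colimits.

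\begin{definition}
A \emph{ray} in a graph is a sequence $(e_n)$ of nondegenerate edges, defined for all large $n$. We identify two rays if they agree for all large $n$. A ray is \emph{forbidden} if either
\begin{itemize}
\item it is \emph{backward}, meaning that $s(e_n)=t(e_{n+1})$ for all large $n$, or
\item it is \emph{forward}, meaning that $t(e_n)=s(e_{n+1})$ for all large $n$, and the set of colors occurring in it infinitely often is not in $\Sigma$.
\end{itemize}
Let $\Psi x$ be the set of forbidden rays of $x$ together with a base point.
\end{definition}

A morphism $f$ sends $(e_n)$ to $(fe_n)$ if almost all $fe_n$ are nondegenerate, and to the base point otherwise. This defines a functor $\Psi\colon\cG\to\Set_*$. It preserves $\aleph_1$-filtered colimits, because a forbidden ray, an equality of two rays, and the collapse of a ray to the base point are each witnessed by countably many edges and equations.

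For a nonempty set $\sigma\subseteq\Gamma$, let $I_\sigma$ consist of the following inclusions of graphs:
\begin{itemize}
\item the \emph{free edge} $\emptyset\subseteq(p\to q)$ of each color in $\Gamma$, and
\item the \emph{bridge} $\{p,q\}\subseteq(p\to m\leftarrow q)$, with both edges of color $c$, for each $c\in\sigma$.
\end{itemize}
A \emph{layer} is a pushout of a coproduct of members of $I_\Gamma$.

\begin{lemma}\label{lem:psi}
The functor $\Psi$ inverts every layer. If $\sigma\in\Sigma$, it inverts every morphism in $\cof(I_\sigma)$.
\end{lemma}

\begin{proof}
It suffices to treat a morphism $x\to z$ that is a layer, or a relative $I_\sigma$-cell complex with $\sigma\in\Sigma$. In both cases $z$ is obtained from its subgraph $x$ by attaching a well-ordered family of cells. Thus $\Psi x\to\Psi z$ is injective, and we must show that every forbidden ray of $z$ eventually lies in $x$. Call a vertex or nondegenerate edge \emph{old} if it lies in $x$, and \emph{new} otherwise. The target of a new edge is a new vertex created by the same cell. Consequently:
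\begin{enumerate}
\item[(a)] every nondegenerate edge with old target is old, and
\item[(b)] no nondegenerate edge ends at the source of a new free edge.
\end{enumerate}
Discard an initial segment of the given ray so that its incidence condition holds throughout. By (b), we may also assume that all of its new edges belong to bridges.

Suppose that the ray is backward. A bridge is attached to vertices that are old or were created by earlier cells. If all $e_n$ were new, they would therefore belong to a strictly decreasing sequence of cells, which is impossible. Hence some $e_n$ is old, and by (a) so are all later ones.

Suppose that the ray is forward and contains a new edge. Every later edge then has a new source, so it is new and belongs to a bridge. This cannot happen in a layer, where bridges are attached to old vertices. In a relative $I_\sigma$-cell complex it implies that the colors occurring infinitely often form a nonempty subset of $\sigma$, and hence a member of $\Sigma$. So a ray that is forbidden by the second clause contains no new edge.
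\end{proof}

We now enlarge $\cG$ so that the weak equivalences detect the creation of a forbidden ray by a colimit.

\begin{definition}
Let $\cM$ be the comma category $(\Psi\downarrow\Set_*)$. Its objects are pairs $(x,U)$ of a graph and a pointed set, equipped with a pointed map $\Psi x\to U$. Its morphisms are pairs $(f,u)$ compatible with these maps. Let $\W$ consist of the morphisms $(f,u)$ for which $\pi_0f$ and $u$ are bijections.
\end{definition}

The category $\cM$ is accessible \cite[Theorem 2.43]{AR} and has componentwise limits, so it is locally presentable \cite[Corollary 2.47]{AR}. The colimit of a diagram $(x_i,U_i)$ is the pair $(x,U)$ given by
\begin{equation}\label{eq:colim}
x=\colim x_i,\qquad U=(\colim U_i)\sqcup_{\colim\Psi x_i}\Psi x.
\end{equation}
The functor $(x,U)\mapsto(\pi_0x,U)$ therefore preserves $\aleph_1$-filtered colimits, and $\W$ is an accessible class of equivalences.

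\begin{proposition}\label{prop:Nsigma}
For each $\sigma\in\Sigma$ there is a combinatorial model structure $N_\sigma\in\Mod(\W)$ in which $(f,u)$ is a cofibration if and only if $f\in\cof(I_\sigma)$.
\end{proposition}

\begin{proof}
A morphism in $I_\sigma^\boxslash$ is surjective on edges, and hence on vertices. Lifting a degenerate bridge shows that any two vertices with the same image lie in the same component. Such a morphism is therefore a bijection on $\pi_0$. The $\pi_0$-bijections are closed under pushouts and transfinite composition, so by Theorem~\ref{thm:smith} they are the weak equivalences of a combinatorial model structure on $\cG$ with cofibrations $\cof(I_\sigma)$.

Call $(f,u)$ a cofibration or a fibration if $f$ is one in this model structure. These classes are closed under retracts. To factor $(x,U)\to(y,V)$, first factor $x\to z\to y$ in $\cG$. If $z\to y$ is an acyclic fibration, use $(z,V)$ with the map $\Psi z\to\Psi y\to V$. If $x\to z$ is an acyclic cofibration, use $(z,U)$ with the map $\Psi z\cong\Psi x\to U$ given by Lemma~\ref{lem:psi}.

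Consider a square from a cofibration $(i,u)$ to a fibration $(p,v)$, one of which lies in $\W$. The square of graphs has a lift. The square of pointed sets has a unique lift, because $u$ or $v$ is bijective. The compatibility of these two lifts holds after composing with $v$, and also after precomposing with $\Psi i$. Since $\Psi i$ is bijective, they define a lift in $\cM$.

The projections from $\cM$ to $\cG$ and $\Set_*$ have left adjoints $x\mapsto(x,\Psi x)$ and $U\mapsto(\emptyset,U)$. The model structure is therefore combinatorial by Remark~\ref{rem:small}.
\end{proof}

Conversely, we extract a set of colors from an arbitrary $N\in\Mod(\W)$. Let $\bullet$ be the terminal object of $\cM$, which has one vertex, no nondegenerate edges, and a one-element pointed set. Morphisms out of $\bullet$ correspond to vertices. A \emph{piece} of $N$ is an object $P$ with a base vertex such that $\bullet\to P$ is an acyclic cofibration of $N$.

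\begin{definition}
Let $\tau(N)\subseteq\Gamma$ be the set of colors of those nondegenerate edges that start at the base vertex of some piece of $N$.
\end{definition}

\begin{proposition}\label{prop:type}
The assignment $\tau$ is an order-preserving map $\Mod(\W)\to\Sigma$, and $\tau(N_\sigma)=\sigma$ for all $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
Fix $N\in\Mod(\W)$. Suppose that we are given pieces $P_1,P_2,\dots$, and in each $P_n$ a nondegenerate edge $e_n$ with one end at the base vertex. Put $Y_1=P_1$, and form $Y_{n+1}=Y_n\sqcup_\bullet P_{n+1}$ by gluing the base vertex of $P_{n+1}$ to the other end of $e_n$. Let $Y=\colim Y_n$, and write $y_n$ and $y$ for the underlying graphs. The morphisms $\bullet\to Y_n$ and $\bullet\to Y$ are acyclic cofibrations, so the pointed sets of $Y_n$ and $Y$ have one element. By \eqref{eq:colim}, every forbidden ray of $y$ comes from some $y_n$. The edges $e_m$ form a ray of $y$, and $e_m$ does not lie in $y_n$ for $m>n$. We conclude that
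\begin{equation}\label{eq:allowed}
\text{the ray $(e_n)$ is not forbidden.}
\end{equation}

We first show that $\tau(N)$ is nonempty. The object $\bullet$ is cofibrant, since its cofibrant replacement has a vertex and so has $\bullet$ as a retract. Let $E$ be the graph $p\to q$, in any color, with the one-element pointed set. Factor the inclusion of its two vertices as a cofibration $\bullet\sqcup\bullet\to P$ followed by a weak equivalence $P\to E$. Then $P$ is connected, has a one-element pointed set, and has at least two vertices. The first copy of $\bullet$ makes it a piece whose base vertex meets a nondegenerate edge $e$. If $e$ ended at the base vertex, then taking $P_n=P$ and $e_n=e$ for all $n$ would produce a backward ray, contrary to \eqref{eq:allowed}. Hence $e$ starts there.

Next, choose a piece and an edge witnessing each color in $\tau(N)$, and run through these choices periodically. This produces a forward ray whose set of recurring colors is $\tau(N)$. By \eqref{eq:allowed}, $\tau(N)\in\Sigma$. If $N\leq N'$, then every piece of $N$ is a piece of $N'$, so $\tau$ preserves the order.

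Finally, a bridge with color in $\sigma$, based at $p$, is a piece of $N_\sigma$. Conversely, by the retract argument, the graph of any piece of $N_\sigma$ embeds under its base vertex in a relative $I_\sigma$-cell complex on that vertex. In such a complex, each nondegenerate edge starting at the base vertex belongs to a bridge. Thus $\tau(N_\sigma)=\sigma$.
\end{proof}

The empty case already shows that Theorem~\ref{thm:existence} does not extend to all accessible classes.

\begin{corollary}
If $\Sigma=\emptyset$, then every morphism of $\cM$ factors as a flat morphism followed by a morphism in $\W$, but there is no model structure with weak equivalences $\W$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:type} shows that $\Mod(\W)$ is empty. Let $L$ be the cotransfer system of all $(f,u)$ in which $f$ is a finite composite of layers. By Lemma~\ref{lem:psi} and \eqref{eq:colim}, pushouts of these morphisms are computed componentwise, so $L\cap\W$ is a cotransfer system. Given $(x,U)\to(y,V)$, attach to $x$ a free edge for every edge of $y$, and then a bridge for every pair of vertices with the same image in $y$. This gives a factorization through some $(z,V)$ with $\pi_0z\cong\pi_0y$. Hence $L$ is resolving, and Proposition~\ref{prop:resolving} applies.
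\end{proof}

\subsection{Fixing the weak equivalences}
The identity can be a Quillen equivalence between model structures with different weak equivalences. A zigzag could therefore pass between two components of $\Mod(\W)$ by leaving $\Mod(\W)$. We remove this possibility by a construction that applies to any bicomplete category $\cC$ with a class of equivalences $\W$.

\begin{notation}
Let $\Lambda$ be the totally ordered set
\[
-1<-\tfrac12<-\tfrac13<\cdots<0<\cdots<\tfrac13<\tfrac12<1.
\]
Put $\W_0=\W$, and let $\W_t$ be the class of isomorphisms for $t\neq0$. Let $\tW$ consist of the morphisms $f$ in $\cC^\Lambda$ with $f_t\in\W_t$ for all $t$. For $X\in\cC^\Lambda$, write $X_-=\colim_{t<0}X_t$ and $X_+=\lim_{t>0}X_t$.
\end{notation}

A diagram on $\Lambda$ amounts to a diagram on $\Lambda\setminus\{0\}$ and a factorization $X_-\to X_0\to X_+$ of the canonical morphism. Since $\Lambda\cong\Lambda^{op}$, the construction is self-dual.

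\begin{proposition}\label{prop:extend}
There are order-preserving maps
\[
\Mod(\W)\longrightarrow\Mod(\tW)\longrightarrow\Mod(\W)
\]
whose composite is the identity. The first preserves combinatorial model structures.
\end{proposition}

\begin{proof}
Given $N\in\Mod(\W)$, call $f\colon X\to Y$ a cofibration if $X_0\sqcup_{X_-}Y_-\to Y_0$ is a cofibration of $N$, and a fibration if $X_0\to Y_0\times_{Y_+}X_+$ is a fibration of $N$. These classes are closed under retracts. If $f\in\tW$, then both of these morphisms are isomorphic to $f_0$.

To factor $f$ as an acyclic cofibration $X\to Z$ followed by a fibration, put $Z_t=X_t$ for $t\neq0$, and obtain $Z_0$ from such a factorization of $X_0\to Y_0\times_{Y_+}X_+$. In a square from an acyclic cofibration $j$ to a fibration $X\to Y$, the components of a lift away from $0$ are determined, because $j_t$ is invertible. The remaining component is obtained by lifting $j_0$ against $X_0\to Y_0\times_{Y_+}X_+$. The other factorization and lifting axioms are dual, so we obtain a member of $\Mod(\tW)$.

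Suppose that $N$ is combinatorial. The new acyclic fibrations have the form $S^\boxslash$ by Remark~\ref{rem:small}. Write $(A,B,D)$ for a diagram that is constant at $A$ below $0$, has value $B$ at $0$, and is constant at $D$ above $0$. The new fibrations are the morphisms that lift against $(\emptyset,A,B)\to(\emptyset,B,B)$ for each generating acyclic cofibration $A\to B$ of $N$. The new model structure is thus combinatorial.

For the second map, embed $\cC$ fully in $\cC^\Lambda$ by $A\mapsto(\emptyset,A,*)$. If one end of a morphism in $\tW$ lies in the essential image, then so does the other. In any member of $\Mod(\tW)$, both factorizations of a morphism of $\cC$ can therefore be taken inside $\cC$. The lifting and retract axioms are inherited, so restriction gives a member of $\Mod(\W)$. Both maps preserve the order, and restricting the extension of $N$ gives back $N$.
\end{proof}

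The reason for using a set $\Lambda$ with no largest negative element appears in the next proof.

\begin{proposition}\label{prop:rigid}
Suppose that the identity of $\cC^\Lambda$ is a left Quillen equivalence from a model structure $N$ to a model structure $N'$. If one of them has weak equivalences $\tW$, then so does the other.
\end{proposition}

\begin{proof}
By duality we may assume that $N\in\Mod(\tW)$. Let $j\colon X\to Y$ be an acyclic cofibration of $N'$, and fix $t\in\Lambda$. We claim that there is an acyclic cofibration $j'$ of $N'$ such that $j'_t$ has source $Y_t$ and $j'_tj_t\in\W_t$.

Choose $s<0$ in $\Lambda$ with $t\notin[s,0)$. Let $\bar X$ be obtained from $X$ by replacing $X_r$ with $X_0$ for all $r\in[s,0)$. The canonical morphism $X\to\bar X$ is the identity at $t$. Every morphism $q\colon Q\to\bar X$ in $\tW$ has a section, given by $q_r^{-1}$ for $r\neq0$ and by
\[
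\bar X_0=\bar X_s\xrightarrow{q_s^{-1}}Q_s\longrightarrow Q_0
\]
at $0$. Applying this to a cofibrant replacement shows that $\bar X$ is cofibrant in $N$.

Let $\bar X\to\bar Y$ be the pushout of $j$, whose component at $t$ we may take to be $j_t$. Choose an acyclic cofibration $j'\colon\bar Y\to Z$ of $N'$ with $Z$ fibrant in $N'$. The composite $\bar X\to Z$ is a weak equivalence of $N'$ from an $N$-cofibrant object to an $N'$-fibrant object. By the definition of a Quillen equivalence, it is a weak equivalence of $N$. Its component at $t$ is $j'_tj_t$, which proves the claim.

Applying the claim to $j'$ gives $j''$ with $j''_tj'_t\in\W_t$. Each $\W_t$ is the class of weak equivalences of a model structure on $\cC$; for $t=0$ this follows from Proposition~\ref{prop:extend}. It is therefore the class of morphisms inverted by a functor \cite[Theorem 1.2.10]{Hovey}, and so satisfies two-out-of-six. We obtain $j_t\in\W_t$. As $t$ was arbitrary, every acyclic cofibration of $N'$ lies in $\tW$.

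The acyclic fibrations of $N'$ are acyclic fibrations of $N$, so all weak equivalences of $N'$ lie in $\tW$. Conversely, let $f\in\tW$, and let $g$ be an induced morphism between fibrant replacements in $N'$. Then $g\in\tW$ by two-out-of-three. A right Quillen equivalence reflects weak equivalences between fibrant objects \cite[Corollary 1.3.16]{Hovey}. Hence $g$, and therefore $f$, is a weak equivalence of $N'$.
\end{proof}

We can now combine the two constructions.

\begin{theorem}\label{thm:retract}
Let $\Sigma$ be the poset of simplices of a nonempty finite simplicial complex. There is a locally presentable category with an accessible class of equivalences $\tW$ such that the following hold.
\begin{enumerate}
\item There are order-preserving maps $\Sigma\to\Mod(\tW)\to\Sigma$ whose composite is the identity, and the first takes values in combinatorial model structures.
\item Every zigzag of identity Quillen equivalences that starts in $\Mod(\tW)$ stays in $\Mod(\tW)$.
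\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of vertices of the complex, and take the category $\cM^\Lambda$. Part (1) follows from Propositions~\ref{prop:Nsigma}, \ref{prop:type}, and~\ref{prop:extend}, and it implies that $\tW$ is accessible. Part (2) is Proposition~\ref{prop:rigid}.
\end{proof}

\begin{corollary}\label{cor:DZ}
There is a locally presentable category with two Quillen equivalent combinatorial model structures that have the same weak equivalences but are not connected by any zigzag of identity Quillen equivalences.
\end{corollary}

\begin{proof}
Take $\Gamma=\{1,2\}$ and $\Sigma=\{\{1\},\{2\}\}$, and extend $N_{\{1\}}$ and $N_{\{2\}}$ to $\cM^\Lambda$. Exchanging the two colors is an isomorphism between these model categories, and hence a Quillen equivalence. By Theorem~\ref{thm:retract}(2), consecutive terms of a zigzag of identity Quillen equivalences starting at either of them are comparable members of $\Mod(\tW)$. The two elements of $\Sigma$ are incomparable, so the map to $\Sigma$ is constant along the zigzag. It takes different values on the two model structures.
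\end{proof}

\begin{remark}
If $\W$ is tame and $\Mod(\W)$ is nonempty, then for large regular $\kappa$ the flat morphisms between $\kappa$-presentable objects generate a model structure. It is invariant under every automorphism of $(\cC,\W)$. In Corollary~\ref{cor:DZ}, exchanging the colors fixes no model structure, and not even a component of $\Mod(\tW)$. For general accessible classes there is thus no canonical choice.
\end{remark}

\section{Examples}\label{sec:examples}

In this final section we identify the flat morphisms in some familiar cases.

\subsection{Finite lattices}
On a finite lattice every class of equivalences is tame, and every weak factorization system is cofibrantly generated. Moreover, $\Fl(\W)$ is a set, so $\cof(\Fl(\W))=\Fl(\W)$ by Proposition~\ref{prop:flat}. Theorem~\ref{thm:classification} says that the possible classes of acyclic fibrations are the transfer systems $T$ with
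\[
\Fl(\W)^\boxslash\subseteq T\subseteq\W.
\]
This is the interval of \cite[Theorem 4.20]{MORSVZ}.

\begin{example}
As in \cite[Example 4.2]{MORSVZ}, let $\W\subseteq[2]\times[1]$ have $(1,0)\to(1,1)$ as its only nonidentity arrow. Then $\Kmax$ consists of identities, so $\Fl(\W)={}^\boxslash\W$. The arrow $(0,0)\to(0,1)$ is neither flat nor in $\W$, and it has no nontrivial factorization. Hence there is no model structure.
\end{example}

\subsection{Simplicial sets and chain complexes}
In these two cases we can describe all model structures with the standard weak equivalences, with no assumption of cofibrant generation.

\begin{proposition}
Let $\W$ be the weak homotopy equivalences of simplicial sets, or the quasi-isomorphisms of unbounded chain complexes over a ring. Then the flat morphisms are the monomorphisms. The members of $\Mod(\W)$ correspond bijectively to the weak factorization systems $(L,R)$ in which $L$ consists of monomorphisms and $R\subseteq\W$.
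\end{proposition}

\begin{proof}
In both cases the monomorphisms are the cofibrations of a model structure \cite[Theorems 3.6.5 and 2.3.13]{Hovey}, so they are flat. For the converse, we first show that every $k\colon A\to B$ in $\Kmax$ is a monomorphism. If $k=k'q$ with $q$ an epimorphism, then $k'$ is the pushout of $k$ along $q$. Hence $k'\in\W$, and so $q\in\W$.

For chain complexes, it follows that every subcomplex of $\ker k$ is acyclic. Thus $\ker k$ has no nonzero cycles, and so it vanishes. For simplicial sets, suppose that $k$ identifies two distinct $n$-simplices $a$ and $b$, with $n$ minimal. They have the same faces, so at most one of them is degenerate. Let $q$ be the coequalizer of $a,b\colon\Delta^n\to A$. On normalized chains, $q$ is a surjection whose kernel is a copy of $\mathbb Z$ in degree $n$, generated by $a-b$. This contradicts $q\in\W$.

Now let $i\colon A\to B$ be flat, and let $a\colon A\to X$ be the inclusion of $A$ in its cone. The morphism from $X$ to the terminal object lies in $\W$, so $di=ka$ for some $d$ and some $k\in\Kmax$. Hence $i$ is a monomorphism. The last statement follows from Theorem~\ref{thm:classification}(2).
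\end{proof}

\end{document}
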